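# Components of affine Springer fibres of arbitrary dimension

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a simply connected almost simple complex group, with Lie algebra $\mathfrak g$, Cartan algebra $\mathfrak t$, flag variety $\mathcal B$, Weyl group $W$ and affine Weyl group $\widetilde W$. Put $F=\mathbb C((t))$ and let $\mathrm{Fl}=G(F)/I$ be the affine flag variety. Homology has complex coefficients.

Fix a **distinguished** nilpotent $e\in\mathfrak g$, with Springer fibre $\mathcal B_e$, component group $A_e$ and Jacobson–Morozov parabolic $P=LU\supset B$. Put $d=\dim\mathcal B_e=\dim P/B$.

Let $\gamma\in e+t\mathfrak g[[t]]$ be a generic lift of $e$ [KL, §8]. Up to $P$-conjugacy, this is a generic element of $\mathfrak s=\mathfrak u+t\mathfrak g[[t]]$. The affine Springer fibre $\mathrm{Fl}_\gamma$ is projective of pure dimension $d$. Let $\mathcal K_\gamma$ be its set of irreducible components.

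### Previous results

- Kazhdan and Lusztig [KL] described $\mathcal K_\gamma$ for $d=1$.
- Lusztig [L26] treats $d=2$ in types $D_n$ ($n\ge6$), $E_7$ and $E_8$. He identifies $\mathcal K_\gamma$ with a combinatorial set $\Gamma_2$. This set indexes a basis of a submodule $[\Gamma_2]\subset S^2V$, where $V=H_2(\mathrm{Fl})$ is the reflection representation of $\widetilde W$. In particular $|\mathcal K_\gamma|=\dim H^*(\mathcal B_e)$ in these cases.
- For general $d$, Lusztig observed in many examples that $H^{2d}(\mathrm{Fl}_\gamma)^{G_\gamma(F)}\cong H^*(\mathcal B_e)^{A_e}$; see [Y26, §1.2]. Yun [Y26] proved a lower bound: the left side has the image of $H^*(\mathcal B)\to H^*(\mathcal B_e)$ as a subquotient.

Exact counts are also known for deep elements [Ts], in type $A$ [KT], and for lifts of certain nilpotents that are regular in a Levi subalgebra [BH]. None of these includes a non-regular distinguished $e$.

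### New results

Let $\Pi$ be the group of permutations of $\mathcal K_\gamma$ generated by the centralizer $G_\gamma(F)$ and by monodromy over a dense open subset of $\mathfrak s$. Put
$$M=H_{2d}(\mathrm{Fl}_\gamma)^\Pi,\qquad K=H_*(\mathcal B_e)^{A_e},\qquad \Delta=\prod_{\alpha\in\Phi_L^+}\alpha^\vee\in S^dV.$$
The group $\widetilde W$ acts on $K$: the finite Weyl group acts by Springer's action, and a translation $t_\lambda$ acts by cap product with $\exp\lambda$. Here $\mathfrak t$ is identified with $H^2(\mathcal B)$ as in §2.

**Theorem A.** *For every distinguished $e$ there are surjections of $\widetilde W$-modules*
$$K\twoheadrightarrow M\twoheadrightarrow\mathbb C[\widetilde W]\Delta\subset S^dV.$$
*In particular $|\mathcal K_\gamma/\Pi|\le\dim H^*(\mathcal B_e)^{A_e}$.*

Let $\widetilde W^L$ be the set of $w\in\widetilde W$ of minimal length in $W_Lw$. Fix a total order $\prec$ on it that refines length, and put
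$$\Gamma_e=\{w\in\widetilde W^L:\ w^{-1}\Delta\notin\operatorname{span}(v^{-1}\Delta: v\prec w)\}.$$
Let $\mathbf P\subset G[[t]]$ be the preimage of $P$, and put $X_w=\mathrm{Fl}_\gamma\cap\mathbf PwI/I$.

**Theorem B.** *Let $e$ be distinguished, of any type and any $d$, other than $E_8(b_5)$ and $E_8(b_6)$.*

1. *$M\cong K$. Hence $|\mathcal K_\gamma/\Pi|=\dim H^*(\mathcal B_e)^{A_e}$.*
2. *$M\cong\mathbb C[\widetilde W]\Delta$. Two components have the same class in $H_{2d}(\mathrm{Fl})$ if and only if they lie in one $\Pi$-orbit, and the distinct classes are linearly independent.*
3. *Sending $w$ to the orbit of the components of $\overline{X_w}$ is a bijection $\Gamma_e\to\mathcal K_\gamma/\Pi$.*

In Lusztig's cases, comparing dimensions shows that $\Pi$ is trivial and $\mathbb C[\widetilde W]\Delta=[\Gamma_2]$. So Theorem B extends his parametrization, his module and his count to all dimensions and all types.

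Theorem B follows from Theorem A and a result on ordinary Springer fibres.

**Theorem C.** *For $e$ as in Theorem B, the restriction $H^*(\mathcal B)\to H^*(\mathcal B_e)^{A_e}$ is surjective.*

In two infinite families we also determine $\mathcal K_\gamma$ itself. Lusztig's type $D$ count is the case $d=2$ of the first.

**Theorem D.**

1. *If $e\in\mathfrak{so}_{2n}$ has Jordan type $(2n-2d-1,\,2d+1)$ with $n\ge2d+2$, then $|\mathcal K_\gamma|=\sum_{j\le d}\binom nj$ and $\Pi$ is trivial.*
2. *If $e\in\mathfrak{sp}_{2n}$ has Jordan type $(2n-2d,\,2d)$ with $n>2d\ge2$, then $|\mathcal K_\gamma|=\binom{n+1}d+2\sum_{j<d}\binom{n+1}j$. For $d\ge2$, the number of $G_\gamma(F)$-orbits on $\mathcal K_\gamma$ exceeds $\dim K$.*

The last statement shows that monodromy cannot be omitted from Theorem B.

For $E_8(b_5)$ and $E_8(b_6)$ I prove only Theorem A. Outside Theorem D, I count $\Pi$-orbits rather than individual components.

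## 2. Preliminaries

### Finite Springer theory

Normalize Springer's action to be trivial on $H_0$. For an irreducible $W$-module $\sigma$, let $(\mathcal O_\sigma,\mathcal L_\sigma)$ be the corresponding pair, and let $d(\sigma)$ be the dimension of the Springer fibres over $\mathcal O_\sigma$. By [BM],
$$[H_{2k}(\mathcal B_e):\sigma]=\dim\mathcal H_e^{2k-2d(\sigma)}IC(\overline{\mathcal O}_\sigma,\mathcal L_\sigma),\tag{1}$$
where $IC$ starts in degree $0$. So $\sigma$ can occur in $H_{2k}$ only if $d(\sigma)\le k$. The trivial module occurs only in $H_0$.

Springer fibres have no odd homology [DLP]. Every irreducible local system occurring in the cohomology sheaves of the Springer sheaf is some $\mathcal L_\sigma$ [L86, 24.8].

Write $K_k=H_{2k}(\mathcal B_e)^{A_e}$. The module $\tau=K_d$ is irreducible, contains $[P/B]$, and injects into $H_{2d}(\mathcal B)$. Cap product makes $K$ a module over $\mathcal A=S(\mathfrak t)\rtimes W$.

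The next lemma is due to Kato [K15, K17]. I recall the proof.

**Lemma 2.1.** *The map $\mathcal A\otimes_W\tau\to K$ is onto. Its kernel is generated by $W$-submodules $\sigma$ with $d(\sigma)>d$.*

*Proof.* Let $\mathcal S$ be the Springer sheaf, with stalks $H^*(\mathcal B_x)$, and put $\mathbb E(-)=\operatorname{Ext}_G^*(-,\mathcal S)$. We have $\mathbb E(\mathcal S)=\mathcal A$ [L95], so $\mathbb E(IC_\sigma)=\mathcal A\otimes_W\sigma$.

Let $j$ be the inclusion of $\mathcal O_\sigma$. The module $\mathbb E(j_!\mathcal L_\sigma)$ is a multiplicity space in $H_*^{G_x^\circ}(\mathcal B_x)$ for $x\in\mathcal O_\sigma$, so it lies in even degrees.

The complex $IC_\sigma$ is an iterated extension of $j_!\mathcal L_\sigma$ and even shifts of sheaves $j'_!\mathcal L_{\sigma'}$ on boundary orbits. By parity, the resulting long exact sequences break into short ones. Hence $\mathcal A\otimes_W\sigma$ surjects onto $\mathbb E(j_!\mathcal L_\sigma)$, with kernel filtered by modules $\mathbb E(j'_!\mathcal L_{\sigma'})$ with $d(\sigma')>d(\sigma)$. By the same surjectivity, each of these is generated by $\sigma'$.

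For $\sigma=\tau$, the group $G_e^\circ$ is unipotent, so $\mathbb E(j_!\mathbb C)=K$. ∎

The map $c\mapsto\int_c\exp\xi$ embeds $H_*(\mathcal B)$ in the polynomials on $H^2(\mathcal B)$. It turns cap product into differentiation and sends $[P/B]$ to a nonzero multiple of $\Delta$. By Lemma 2.1, the image of $K$ is
$$T=\text{the span of all derivatives, of all orders, of the }w\Delta\quad(w\in W).$$
Thus **Theorem C is equivalent to $\dim K=\dim T$.**

### Affine Springer theory

Lusztig [L96] defines a $\widetilde W$-action on $H_*(\mathrm{Fl}_\gamma)$. Each finite standard parabolic subgroup acts by base change from a finite Springer sheaf. The action commutes with $G_\gamma(F)$ and with monodromy. It is compatible with cap product by $H^2(\mathrm{Fl})$ and with pushforward to $\mathrm{Fl}$.

We have $H^2(\mathrm{Fl})=H^2(\mathcal B)\oplus\mathbb C\eta$, where $\eta$ is pulled back from the affine Grassmannian $\mathrm{Gr}$. Translations fix $H^2(\mathcal B)$ pointwise. We identify $\mathfrak t$ with $H^2(\mathcal B)$ by the rule $t_\lambda\eta=\eta+\lambda$.

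Restriction to $\eta+H^2(\mathcal B)$ identifies $S^kV$ with the polynomials of degree at most $k$, on which the lattice acts by translation. The lattice translates of a polynomial span the same space as its derivatives. Therefore:

(2) $\mathbb C[\widetilde W]\Delta\cong T$, and every nonzero $\widetilde W$-submodule of $S^kV$ contains a nonzero $W$-invariant vector.

For a simple reflection $s$, let $\pi_s$ be the corresponding $\mathbb P^1$-fibration of $\mathrm{Fl}$, whose fibres we call $s$-lines. On $\mathrm{Fl}_\gamma$, the element $\gamma$ gives a section $z_s$ of the relative cotangent bundle of $\pi_s$. It vanishes exactly on the $s$-lines contained in $\mathrm{Fl}_\gamma$.

In rank one, $s-1$ is convolution with the component $\mathbb P^1\times\mathbb P^1$ of the Steinberg variety. Base change gives Hotta's formula [Ho] for a component $X$:
$$s[X]=\begin{cases}-[X]&\text{if }z_s|_X=0,\\ [X]+\pi_s^*\pi_{s*}\operatorname{div}(z_s|_X)&\text{otherwise.}\end{cases}\tag{3}$$

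Finally, Yun [Y14] proved that the centre $\mathbb C[X_*]^W$ of $\mathbb C[\widetilde W]$ acts on $H_c^*(\mathrm{Fl}_\gamma)$ through its natural homomorphism to the group algebra of $\pi_0(G_\gamma(F))$. On invariants it therefore acts by the augmentation. So, when $\mathrm{Fl}_\gamma$ is projective:

(4) Translations act unipotently on $H_*(\mathrm{Fl}_\gamma)^{G_\gamma(F)}$.

## 3. Proofs of Theorems A and B

Let $\mathfrak i^+$ be the pro-nilpotent radical of $\operatorname{Lie}I$. For $\gamma\in\mathfrak s$ we have $\mathrm{Fl}_\gamma=\{gI:\gamma\in\operatorname{Ad}(g)\mathfrak i^+\}$. For $w\in\widetilde W^L$, the orbit $C_w=\mathbf PwI/I$ has dimension $\ell(w)+d$.

Suppose $w=w's$ with $\ell(w')<\ell(w)$. Then $w'\in\widetilde W^L$, the map $\pi_s$ is injective on $C_{w'}$, and $\pi_s^{-1}\pi_sC_{w'}=C_{w'}\sqcup C_w$. Also $\mathfrak s\cap w\mathfrak i^+\subset w'\mathfrak i^+$. Hence:

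(5) An $s$-line that meets $X_w$ also meets $X_{w'}$, and so lies in $\mathrm{Fl}_\gamma$.

The next lemma is the usual conormal dimension count; compare [KL, FKV].

**Lemma 3.1.** *For $\gamma$ in a dense open subset of $\mathfrak s$, the element $\gamma$ is elliptic and $\mathrm{Fl}_\gamma$ is projective. Each $X_w$ is empty or of pure dimension $d$, and monodromy permutes its components transitively.*

*Proof.* The space $\mathfrak s\cap w\mathfrak i^+$ has codimension $\ell(w)$ in $\mathfrak s$. Hence
$$\{(\gamma,b)\in\mathfrak s\times C_w: b\in\mathrm{Fl}_\gamma\}$$
is a vector bundle over $C_w$. It is irreducible, of relative dimension $d$ over $\mathfrak s$, and it is defined by conditions on finitely many coefficients of $\gamma$. This proves the claims about any one $X_w$ on a dense open set.

Take $\gamma\equiv e$ very general, so that $\dim\mathrm{Fl}_\gamma=d$. The points of $\mathrm{Gr}$ at which $\gamma$ reduces to a conjugate of $e$ form a discrete set, since the fibres over them have dimension $d$.

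If $\gamma$ were not elliptic, a split torus in $G_\gamma$ would give a subgroup $\mathbb C^\times\subset G_\gamma(F)$. It would fix the base point of $\mathrm{Gr}$, and so reduce to a nontrivial torus in $G_e$. This is impossible because $e$ is distinguished. Thus $\gamma$ is elliptic, and $\mathrm{Fl}_\gamma$ is projective [KL].

So for some $N$ we have, generically, $X_w=\emptyset$ for all $w$ of length $N$. By (5) this forces $X_w=\emptyset$ for all longer $w$. Finitely many genericity conditions therefore suffice. ∎

Let $H=H_{2d}(\mathrm{Fl}_\gamma)$. Let $c_w\in H$ be the sum of the components of $\overline{X_w}$, so that $c_1=[P/B]$. By Lemma 3.1, the nonzero $c_w$ form a basis of the submodule $H'\subset H$ of monodromy invariants.

**Proposition 3.2.** *For each $w\in\widetilde W^L$ there is $n_w>0$ such that*
$$w^{-1}c_1\in n_wc_w+\operatorname{span}(c_v:\ell(v)<\ell(w)).$$
*In particular, $c_1$ generates $H'$.*

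*Proof.* Let $H'_l$ be the span of the $c_v$ with $\ell(v)\le l$. By (3), $sH'_l\subset H'_{l+1}$. By induction on length, it suffices to take $w=w's$ as above and show that $sc_{w'}$ is a positive multiple of $c_w$ modulo $H'_{\ell(w')}$.

The section $z_s$ does not vanish identically on any component of $X_{w'}$. Otherwise, since $\pi_s$ is injective on $X_{w'}$, the $s$-lines through that component would sweep out a $(d+1)$-dimensional subset of $\mathrm{Fl}_\gamma$.

By (3), $sc_{w'}-c_{w'}$ is therefore an effective, monodromy-invariant cycle supported in $\overline{C_w}$. By (5), $X_w$ is an $\mathbb A^1$-bundle over the zero set of $z_s$ in $X_{w'}$. So every component of $\overline{X_w}$ occurs in this cycle. ∎

**Proof of Theorem A.** Averaging over $\Pi$ gives a surjection of $\widetilde W$-modules $H'\to M$, written $c\mapsto\bar c$. By (4), $M$ is an $\mathcal A$-module in which $\lambda$ acts as $\log t_\lambda$. Since $c_1\in\tau$, Proposition 3.2 gives a surjection
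$$\mathcal A\otimes_W\tau\to M.$$

The map from $\mathrm{Fl}_\gamma$ to its image in $\mathrm{Gr}$ is a base change of the Springer resolution, and its fibres have dimension at most $d$. If $d(\sigma)>d$, no reduction of $\gamma$ lies in $\overline{\mathcal O}_\sigma$, so $\sigma$ does not occur in $H$. By Lemma 2.1, the surjection factors through $K$.

For $c\in H$ define $p_c\in S^dV$ by $p_c(\xi)=\int_c\xi^d$. The map $p$ is $\widetilde W$-equivariant and $\Pi$-invariant, and $p_{c_1}$ is a nonzero multiple of $\Delta$. Hence $p(M)=\mathbb C[\widetilde W]\Delta$. ∎

**Proof of Theorem B, assuming Theorem C.** By (2) and Theorem C, the outer terms in Theorem A have the same dimension. So both maps are isomorphisms. The orbit sums form a basis of $M$, and $p$ factors through $H_{2d}(\mathrm{Fl})$. This gives parts 1 and 2.

By Proposition 3.2, the span of the $v^{-1}\Delta$ with $v\preceq w$ corresponds to the span of the $\bar c_v$ with $v\preceq w$. Each $\bar c_v$ is zero or a positive multiple of an orbit sum. So the span grows at $w$ exactly when $X_w\ne\emptyset$ and its orbit has not occurred earlier. This gives part 3. ∎

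## 4. Theorem C in classical types

In type $A$, $e$ is regular and there is nothing to prove. In types $B_n$, $C_n$ and $D_n$, let $W_n$ be the group of signed permutations.

In type $D_n$, the isometry acting by $-1$ on one Jordan block and by $1$ on the others acts on $K$ and induces the diagram automorphism. So in all three types, $K\to T$ is a map of $S(\mathfrak t)\rtimes W_n$-modules.

Label the irreducible $W_n$-modules by bipartitions $(\mu;\nu)$, with $(n;\emptyset)$ trivial and $(n-1;1)=\mathfrak t$. Encode $(\mu;\nu)$ by the sequence $c=(\mu_1,\nu_1,\mu_2,\nu_2,\dots)$. Write $c'\le c$ if every partial sum of $c'$ is at most the corresponding partial sum of $c$. We use two standard facts.

- The constituents of $\mathfrak t\otimes c$ are obtained by moving one box between $\mu$ and $\nu$.
- The module $c$ first occurs among polynomials in degree $b(c)=\sum_i(i-1)c_i$, and it occurs there once.

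Let $T(c)$ be the span of all derivatives of that copy of $c$.

**Theorem (Kato [K17]; see also [K11]).** *Every constituent $c''$ of $T(c)$ satisfies $c''\ge c$. The kernel of $S(\mathfrak t)\otimes c\to T(c)$ is generated by constituents $c'\le c$.*

Kato identifies $T(c)$ with the total homology of an exotic Springer fibre, which proves a conjecture of Shoji. The two statements are then the triangularity and the presentation of this standard module. The closure order on exotic orbits is the order above, by [AH, Theorem 6.3].

Next recall the ordinary Springer correspondence in terms of symbols [L84], [GM, §2]. Let $p_1>\dots>p_q$ be the Jordan type of $e$. Then $\tau$ has the label $c$ in the table below, with $c_i=0$ for $i>q$, and $b(c)=d$.

| type | $c_i$ for $i\le q$ | $\rho$ |
|---|---|---|
| $B$ | $(p_i+(-1)^i)/2$ | $(0,-2,-2,-4,-4,\dots)$ |
| $C$ | $p_i/2$ | $(0,-1,-2,-3,\dots)$ |
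| $D$ | $(p_i-(-1)^i)/2$ | $(0,0,-2,-2,\dots)$ |

For any label $c'$, writing $\downarrow$ for decreasing rearrangement,
$$d(c')=\sum_i(i-1)\big((c'+\rho)^\downarrow_i-\rho_i\big).\tag{6}$$
Since the $p_i$ are distinct and of the same parity, the table gives
$$(c+\rho)_i-(c+\rho)_{i+1}\ge2\qquad(1\le i\le q).\tag{7}$$

Suppose that $N=\ker(K\to T)$ is nonzero, where $T=T(c)$. Take $k$ maximal with $N_k\ne0$. Then $k<d$. Let $c'$ be a constituent of $N_k$.

The space $N_k$ injects into $N/\mathfrak tN$, so Kato's theorem gives $c'\le c$. On the other hand, $K_k=\mathfrak tK_{k+1}$, and $K_{k+1}$ embeds in $T(c)$. So $c'$ is obtained by moving one box in some $c''\ge c$. Together these two facts give
$$\delta_l:=\sum_{i\le l}(c_i-c'_i)\in\{0,1\}\quad\text{for all }l.$$

In particular $|c'_i-c_i|\le1$ for all $i$. By (7), the first $q$ entries of $c'+\rho$ are weakly decreasing and are at least as large as all later entries. The later entries, even after rearrangement, are termwise at least those of $\rho$, with total excess $\delta_q$. Hence (6) gives
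$$d(c')\ \ge\ \sum_{i\le q}(i-1)c'_i+q\delta_q\ =\ d+\sum_{l\le q}\delta_l\ >\ k.$$
This contradicts (1). Thus $N=0$. ∎

## 5. Theorem C for nineteen exceptional orbits

Let $\mathfrak g=\bigoplus\mathfrak g(2i)$ be the grading by the semisimple element $h$ of an $\mathfrak{sl}_2$-triple for $e$, and let $2m-2$ be the top degree. Give $t^j\mathfrak g(2i)$ the degree $i+mj$. Then $\mathfrak s$ is the part of degree at least $1$, and the part of degree $1$ is
$$\mathfrak s_1=\mathfrak g(2)\oplus t\mathfrak g(2-2m).$$

The space $\mathfrak s_1$ contains regular semisimple elements for the following orbits [Sp, §9], [RLYG, §7].

| orbits | $m$ |
|---|---|
| $G_2,\ G_2(a_1)$ | $6,3$ |
| $F_4,\ F_4(a_1),\ F_4(a_2),\ F_4(a_3)$ | $12,8,6,4$ |
| $E_6,\ E_6(a_1),\ E_6(a_3)$ | $12,9,6$ |
| $E_7,\ E_7(a_1),\ E_7(a_5)$ | $18,14,6$ |
| $E_8$, and $E_8(a_i)$ for $i=1,2,4,5,6,7$ | $30,24,20,15,12,10,6$ |

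In this section take $\gamma\equiv e$ generic in $\mathfrak s_1$. The grading defines a $\mathbb C^\times$-action on $\mathrm{Fl}$ that preserves $\mathrm{Fl}_\gamma$. Its fixed locus in $C_w$ is the flag variety $Z_w=LwI/I$ of $L$.

By Goresky–Kottwitz–MacPherson [GKM, §4], each nonempty $X_w$ is an iterated affine-space bundle over the smooth projective Hessenberg variety $Y_w=X_w\cap Z_w$. Their dimension formula shows that $X_w$ has pure dimension $|\Phi_L^+|=d$.

The total space of the family of the $Y_w$ over $\mathfrak s_1$ is a vector bundle over $Z_w$. So monodromy is again transitive on the components of $X_w$. Hence Lemma 3.1, Proposition 3.2 and Theorem A hold, with the same proofs, for $\mathfrak s_1$ in place of $\mathfrak s$. We obtain surjections
$$K\xrightarrow{\ \varphi\ }M\xrightarrow{\ p\ }\mathbb C[\widetilde W]\Delta.$$
It suffices to prove that both are injective.

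Conjugation by $t^{h/2m}$ turns $\gamma$ into $t^{1/m}\psi$, with $\psi\in\mathfrak g$ regular semisimple. It carries the bounded group $G_\gamma(F)$ into $G_\psi(\mathbb C[[t^{1/m}]])$. Hence $G_\gamma(F)\subset\mathbf P$. So $M$ is the span of the $c_w$, and $G_\gamma(F)$ acts on $\mathcal B_e$ through $G_e$.

### Step 1: $\varphi$ is injective

The variety $\mathcal B_e$ is a closed union of pieces $X_w$, and all the pieces have pure compactly supported cohomology. So $H_*(\mathcal B_e)\to H_*(\mathrm{Fl}_\gamma)$ is injective, and we may regard $K$ as a subspace of $H_*(\mathrm{Fl}_\gamma)^{G_\gamma(F)}$.

On the latter space let $y_\lambda=\log t_\lambda$. Let $x_\lambda$ and $D$ be cap product with $\lambda$ and $\eta$ respectively. The relation $t_\lambda\eta=\eta+\lambda$ gives $[y_\lambda,D]=x_\lambda$, and the $x_\lambda$ commute with all of these operators. Also $D\tau=0$, because $\eta$ vanishes on $\mathcal B$. Hence, for $v\in\tau$ and $f\in S^j\mathfrak t$,
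$$D^jf(y)v=(-1)^jj!\,f(x)v,\qquad D^{j+1}f(y)v=0.$$

By construction, $\varphi(f(x)v)=f(y)v$. Take $0\ne z\in K$, with lowest nonzero homogeneous part $z_{d-j}\in K_{d-j}$. Then $D^j\varphi(z)=(-1)^jj!\,z_{d-j}\ne0$.

### Step 2: $p$ is injective

We use equivariant localization, in the spirit of Oblomkov–Yun [OY]. Let $R=\operatorname{Sym}H^2_{\mathbb C^\times}(\mathrm{Fl})$, and let $u\in R^1$ be the equivariant parameter. Then $R/uR=\operatorname{Sym}H^2(\mathrm{Fl})$.

Every $c\in M$ is a $\mathbb C^\times$-invariant cycle. Equivariant integration over $c$ gives a $\mathbb C[u]$-linear map $\theta_c:R\to\mathbb C[u]$.

*The map $c\mapsto\theta_c$ is injective.* The weights of equivariant line bundles on $Z_v$ determine the point $v^{-1}(h/2m)$ of the apartment. These points are distinct for distinct $v\in\widetilde W^L$, because the stabilizer of $h/2m$ is $W_L$. Moreover, line bundles generate $H^*(Z_v)$. By the Chinese remainder theorem, $R[u^{-1}]$ surjects onto any finite product $\prod_vH^*(Z_v)[u^{\pm1}]$.

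It therefore suffices to show that a nonzero $c=\sum a_vc_v$ has nonzero localization. Choose $w$ of maximal length with $a_wc_w\ne0$. The localization of $c$ at $Z_w$ is the pushforward of $a_w[Y_w]$ divided by the Euler class of the normal bundle of $Y_w$ in $X_w$. The normal weights all have the same sign. So the top-dimensional term is a nonzero multiple of a positive combination of subvarieties of $Z_w$, and it is nonzero.

*Compatibility with $\widetilde W$.* Formula (3) is an identity of invariant cycles. It gives
$$\theta_{sc}(f)=\theta_c(f+\ell_s\,\partial_sf).$$
Here $\partial_s=\pi_s^*\pi_{s*}$ is the divided difference operator. The class $\ell_s$ is the first Chern class of the relative cotangent bundle, linearized so that $z_s$ is invariant. Modulo $u$, the operator $1+\ell_s\partial_s$ is the usual action of $s$.

Now suppose that $N=\ker p$ is nonzero. Let $k$ be least such that $\theta_c|_{R^k}\ne0$ for some $c\in N$. For all $c\in N$, the functional $\theta_c$ then kills $uR^{k-1}$. So $c\mapsto u^{d-k}\theta_c|_{R^k}$ defines a nonzero map of $\widetilde W$-modules $N\to S^kV$.

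By (2), $N$ contains the trivial $W$-module. But that module occurs only once in $K$, and it occurs in $\mathbb C[\widetilde W]\Delta=M/N$. This is a contradiction. ∎

## 6. Theorem C for five more orbits

There are 26 distinguished orbits in exceptional types. It remains to treat
$$E_7(a_2),\quad E_7(a_3),\quad E_8(a_3),\quad E_7(a_4),\quad E_8(b_4),$$
for which $d=2,3,3,5,5$.

The table below lists all $\sigma$ with $1\le d(\sigma)\le4$ [Ca, §13.3]. Brackets mark those with nontrivial $\mathcal L_\sigma$. The module $\phi_{n,b}$ has dimension $n$, and $-1\in W$ acts on it by $(-1)^b$.

| $d(\sigma)$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $E_7$ | $\phi_{7,1}$ | $\phi_{27,2}$ | $\phi_{56,3},\ \phi_{21,3},\ [\phi_{21,6}]$ | $\phi_{120,4},\ \phi_{35,4},\ [\phi_{105,5}]$ |
| $E_8$ | $\phi_{8,1}$ | $\phi_{35,2}$ | $\phi_{112,3},\ [\phi_{28,8}]$ | $\phi_{210,4},\ \phi_{84,4},\ [\phi_{160,7}]$ |

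For $d=5$, $\tau$ is $\phi_{189,5}$ in $E_7$ and $\phi_{560,5}$ in $E_8$. The module $\mathfrak t\otimes\mathfrak t$ is $1+\phi_{27,2}+\phi_{21,6}$ in $E_7$ and $1+\phi_{35,2}+\phi_{28,8}$ in $E_8$.

**Claim.** For $0<k<d$, every constituent $\sigma$ of $K_k$ is unbracketed, has $d(\sigma)=k$, and occurs once.

By Lemma 2.1, $K_k$ is a quotient of $\mathfrak t\otimes K_{k+1}$. So $-1$ acts on $K_k$ by $(-1)^k$. Together with (1), this gives the first two assertions, apart from two possibilities that arise only for $d=5$.

- A constituent $\sigma$ of $\mathfrak t\otimes\mathfrak t$ might occur in $K_4$. Then $\mathfrak t\otimes\sigma$ would contain $\tau\oplus\mathfrak t$. This is impossible, because $7\cdot27<189+7$ and $8\cdot35<560+8$.
- The module $\mathfrak t$ might occur in $K_3$. Then a constituent of $\mathfrak t\otimes\mathfrak t$ would occur in $K_4$, which has just been excluded.

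We turn to multiplicities. The modules $\phi_{35,4}$ and $\phi_{84,4}$ occur at most once in $\mathfrak t\otimes\tau$, because $7\cdot35<2\cdot189$ and $8\cdot84<2\cdot560$.

For every other unbracketed $\sigma$, the orbit $\mathcal O_\sigma$ is even, and the zeros of its weighted Dynkin diagram are pairwise non-adjacent. So it is the Richardson orbit of a Levi subgroup generated by orthogonal simple roots. In simply laced types such orbits have normal closure [Br]. By (1), the multiplicity of $\sigma$ in degree $2d(\sigma)$ is the number of branches of $\overline{\mathcal O}_\sigma$ at $e$, which is therefore at most one. This proves the claim.

Finally, let $\sigma$ be such a constituent and take $e'\in\mathcal O_\sigma$. Since $e\in\overline{\mathcal O}_\sigma$, specialization factors $H^*(\mathcal B)\to H^*(\mathcal B_{e'})$ through $H^*(\mathcal B_e)$. Hence $\sigma$ occurs in $T$ in degree $k$. It follows that $K\to T$ is injective. This completes the proof of Theorem C. ∎

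## 7. Proof of Theorem D

Put $b=d+1$ in the orthogonal case and $b=d$ in the symplectic case. Put $a=n-b\ge b$.

**The characteristic polynomial.** Write $\gamma=e+t\phi+\cdots$ and expand $\det(y-\gamma)$ in powers of $t$.

- The constant term is $y^{2n}$.
- The coefficient of $t$ is $-\sum_iy^{2n-1-i}\operatorname{tr}(e^i\phi)$. Its lowest term is $-\beta y^{2b}$, where $\beta=\operatorname{tr}(e^{2a-1}\phi)$.
- The coefficient $\kappa$ of $t^2y^0$ is, up to sign, the determinant of $\phi:\ker e\to\operatorname{coker}e$.

Generically $\beta\kappa\ne0$. The case $a=b$ occurs only for $\mathfrak{so}_{2n}$. There $\kappa$ is, up to sign, the square of the linear form $d\mathrm{Pf}_e(\phi)$. Negating one Jordan block negates this form and fixes $\beta$. So generically $\beta^2\ne4\kappa$.

By the Newton polygon, $\det(y-\gamma)$ is a unit of $\mathbb C[[y,t]]$ times $(t-t_1(y))(t-t_2(y))$. Here $t_1$ and $t_2$ are even series of orders $2a$ and $2b$, and $t_1-t_2$ has order $2b$.

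Thus $F^{2n}$ is free of rank one over $E=F[\gamma]=\mathbb C((y))\times\mathbb C((y))$, with $t=(t_1,t_2)$. The adjoint involution is $\bar y=-y$. The group $\mathsf T=\{z\in E:z\bar z=1\}$ is the product of $\{\pm1\}^2$ and a pro-unipotent group $\mathsf T^\circ$.

**Lattices.** A $\gamma$-stable lattice is a $\mathbb C[[y]]$-lattice in $E$. Rescaling the two coordinates shows that it has the form $zR_c$, with $z\in E^\times$ and
$$R_c=\{(f,g)\in\mathbb C[[y]]^2:f\equiv g\bmod y^c\}.$$
In the basis $(1,1),(0,y^c)$, multiplication by $t$ has matrix
$$\begin{pmatrix}t_1&0\\ (t_2-t_1)/y^c&t_2\end{pmatrix}.$$
So $c\le2b$, and the reduction of $\gamma$ has Jordan type $(2a+c,\,2b-c)$.

For a self-dual lattice, this type must be orthogonal or symplectic as appropriate, and its Springer fibre must have dimension at most $d$. It is therefore the type of an element $e_j$ with $0\le j\le d$, where
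$$e_j\text{ has type }(2n-2j-1,\,2j+1)\ \text{ in }\mathfrak{so}_{2n},\qquad (2n-2j,\,2j)\ \text{ in }\mathfrak{sp}_{2n}.$$

Let $\mathrm{Gr}^j\subset\mathrm{Gr}$ be the locus with reduction type $e_j$. Yun [Y26, §1] shows that the reduction types of $\gamma$ form an open set, and that the preimage in $\mathrm{Fl}_\gamma$ of each nonempty reduction locus has dimension $d$. So each $\mathrm{Gr}^j$ is nonempty of dimension $d-j$.

Two self-dual lattices with the same $c$ differ by some $z\in E^\times$ with $z\bar z\in R_c^\times$. By Hensel's lemma, $z\bar z$ has a square root in $R_c^\times$ fixed by the involution. Dividing by it, we may take $z\in\mathsf T$. So the self-dual lattices with given $c$ form one $\mathsf T$-orbit.

This orbit is a single $\mathsf T^\circ$-orbit if $c=0$. If $c>0$, it consists of two $\mathsf T^\circ$-orbits exchanged by $(1,-1)$. Stabilizers in $\mathsf T^\circ$ are connected. So each $\mathsf T^\circ$-orbit in $\mathrm{Gr}^j$ contributes exactly as many components to $\mathrm{Fl}_\gamma$ as $\mathcal B_{e_j}$ has.

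In both cases $\tau$ is spanned by the squarefree monomials of degree $d$. By Theorem C, $\dim K=\sum_{j\le d}\binom nj$.

**The orthogonal case.** Here $c$ is odd, and $R_c\cap(1,-1)R_c$ has codimension $c$ in $R_c$. The Grassmannian of $\mathrm{Spin}_{2n}$ consists of the self-dual lattices that meet the base lattice in even codimension. So exactly one of the two $\mathsf T^\circ$-orbits lies in $\mathrm{Gr}$.

By the Springer correspondence, $\mathcal B_{e_j}$ has $\binom nj$ components. Hence $|\mathcal K_\gamma|=\dim K=|\mathcal K_\gamma/\Pi|$, which proves part 1.

**The symplectic case.** Here $c=2(d-j)$. The top homology of $\mathcal B_{e_j}$ is $(n-j;j)\oplus(j-1;n-j+1)$, with the second summand omitted when $j=0$. It has dimension $\binom{n+1}j$. This gives the stated count.

The number of $G_\gamma(F)$-orbits is at least $\binom nd+\sum_{j<d}\binom{n+1}j$. This exceeds $\dim K$ when $d\ge2$. ∎
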